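\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ROwidth}{\operatorname{ROwidth}}
\newcommand{\Dense}[1]{\mathtt{DenseROwidth}\text{-}{#1}}
\newcommand{\Ckt}{\mathtt{CktROwidth}}
\newcommand{\Btw}{\mathtt{Betweenness}}

\title{The Hardness of Order-Finding for ROABPs, via Betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{order-finding problem} asks whether a given polynomial has a read-once
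oblivious algebraic branching program (ROABP) of width at most $w$ in some order
of its variables. Bhargava, Dutta, Ghosh and Tengse proved that it is $\NP$-hard,
even for polynomials of degree $6$ in the dense representation. Their proof, like
a later one by Ramya and Shastri, relies on the hardness of computing a width
parameter of graphs.

We give a short proof that needs no such result. It is a reduction from $\Btw$,
whose own hardness takes one paragraph to derive from set splitting. The
reduction works over every field and produces multilinear cubic polynomials. By
changing one parameter, it also shows that width at most $w$ is $\NP$-hard to
distinguish from width greater than $w^{2-\varepsilon}$.
\end{abstract}

\section{Introduction}

Read-once oblivious algebraic branching programs (ROABPs) are the algebraic
counterpart of ordered binary decision diagrams. An ROABP is a layered graph that
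reads the variables one at a time in a fixed order, and its \emph{width} is the
size of its largest layer. Once the order is fixed, the model is well understood.
The optimal width is determined by the ranks of explicit matrices~\cite{N91}, a
given program can be tested for zeroness in polynomial time~\cite{RS05}, and an
unknown program can be learnt from queries~\cite{KS06}. The choice of the order,
however, matters even in degree two.

\begin{fact}
The polynomial $x_1y_1+\dots+x_ny_n$ has an ROABP of width $3$ in the order
$(x_1,y_1,\dots,x_n,y_n)$. In the order $(x_1,\dots,x_n,y_1,\dots,y_n)$ it needs
width $n$.
\end{fact}

Bhargava, Dutta, Ghosh and Tengse~\cite{BDGT24} therefore studied the following
problem, and showed it to be $\NP$-hard.

\begin{question}[Order finding]
Given a polynomial $f$ and an integer $w$, is there an order of the variables in
which $f$ has an ROABP of width at most $w$?
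\end{question}

\subsection{Our Results}

We give a simpler proof of their hardness theorem
\cite[Theorems 1.3, 4.2 and 4.5]{BDGT24}. It covers all their input
representations, and it lowers their degree bound from $6$ to $3$.

\begin{theorem}[See Theorems~\ref{thm:dense} and~\ref{thm:ckt}]
Over every field, order finding is $\NP$-hard when $f$ is given as a circuit or
as a black box. For every fixed $d\ge3$, it remains $\NP$-hard when $f$ has degree
$d$ and is given by its full list of coefficients.
\end{theorem}

The whole reduction is Lemma~\ref{lem:main}. It is used together with two
classical facts, Nisan's rank characterization and the hardness of $\Btw$. Each
has a one-paragraph proof, given in the appendix, so the only result we take on
trust is the $\NP$-hardness of set splitting.

The same lemma gives a polynomial gap with no further work.

\begin{theorem}[See Theorem~\ref{thm:gap}]
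For every fixed $0<\varepsilon\le1$, it is $\NP$-hard to distinguish cubic
polynomials that have width at most $w$ in some order from those that need width
greater than $w^{2-\varepsilon}$ in every order.
\end{theorem}

\subsection{Ideas behind our proof}

An instance of $\Btw$ is a list of constraints of the form ``$b$ lies between $a$
and $c$''. We make a single violated constraint more expensive than all the
satisfied ones together. This leaves enough slack that no rank has to be computed
exactly.

\subsubsection*{One constraint, in high degree}

Consider $\sum_{i,j=1}^{k}x_a^{\,i}\,x_b^{\,e(i,j)}\,x_c^{\,j}$, where the $k^2$
exponents $e(i,j)$ are distinct. Cutting off $x_a$ or $x_c$ from the other two
variables gives a coefficient matrix of rank $k$, while cutting off $x_b$ gives
rank $k^2$. An order avoids the expensive cut exactly when it puts $x_b$ in the
middle. Now add up such polynomials for many constraints on $n$ elements. The
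cheap cuts all share the same $kn$ monomials $x_v^i$, so their total cost is about
$kn$, however many constraints there are. For large $k$ this is far below $k^2$.

\subsubsection*{Bringing the degree down to three}

We replace the powers $x_v^i$ by a block of separate variables, and each power
$x_b^{e(i,j)}$ by fresh variables $y$. A fresh variable must be kept near the
block of $b$. We arrange this with a second monomial, in which $y$ multiplies two
variables of that block. An arbitrary order may interleave the blocks, so we
record the position of each block by its median.

\section{Related works}

\paragraph{Hardness of order finding.}
The proof in~\cite{BDGT24} maps a graph of maximum degree $\Delta$ to a polynomial
of degree $2\Delta$, and shows that the rank at every nontrivial cut is the number
of crossing edges plus two. That translation is short. To reach constant degree,
it then invokes the theorem of Monien and Sudborough~\cite{MS88} that cutwidth is
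$\NP$-hard on graphs of maximum degree $3$. Ramya and Shastri~\cite{RS25} reach
degree $2$ by a translation from linear rank-width, and invoke the $\NP$-hardness
of that parameter over the field in question. In both proofs, the difficulty of
minimizing the worst cut of an order is dealt with in the cited theorem. Our
source problem involves neither cuts nor a width.

We share with~\cite{BDGT24} the standard ways of bounding a rank: from above by
covering the nonzero entries, and from below by finding an identity submatrix. We
do not recover their exact relation to cutwidth, nor the degree-$2$ case
of~\cite{RS25}.

\paragraph{Hardness of approximation.}
Constant-factor inapproximability was obtained in~\cite{BDGT24} under the Small
Set Expansion conjecture. For circuit inputs, \cite{RS25} proved it assuming only
$\mathsf P\ne\NP$. Bonnet~\cite{B26} recently showed that cutwidth is $\NP$-hard to
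approximate within any constant on cubic graphs, building on a hardness result for
uniform sparsest cut. Through the reduction of~\cite{BDGT24}, this gives the same
conclusion for dense inputs of degree $6$. Theorem~\ref{thm:gap} gives a
polynomial factor, for dense inputs of degree $3$.

\paragraph{Other ordering problems.}
For ordered binary decision diagrams, finding the best order is
$\NP$-hard~\cite{BW96}, and so is approximating the optimal size within any
constant~\cite{S02}. Truong, Skau and Chinomona~\cite{TSC26} prove the hardness of
ordering the modes of an implicitly given tensor train, by a reduction from the
trellis width of codes. $\Btw$ is due to Opatrny~\cite{O79}; we know of no earlier
use of it for ROABPs.

\section{Preliminaries}

\subsubsection*{Notation}

Throughout, $\F$ is an arbitrary field. A \emph{prefix} of an order
$(z_1,\dots,z_N)$ of the variables is a set $\{z_1,\dots,z_i\}$ with
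$0\le i\le N$.

\paragraph{The betweenness problem.}
An instance of $\Btw$ consists of a finite set $V$ and a nonempty set $C$ of
triples $(a,b,c)$ of distinct elements of $V$. A linear order on $V$
\emph{satisfies} $(a,b,c)$ if $a<b<c$ or $c<b<a$. The triples $(a,b,c)$ and
$(c,b,a)$ are the same constraint, and we keep at most one of them. The instance
is \emph{satisfiable} if one order satisfies all its triples.

\begin{theorem}[Opatrny~\cite{O79}; {\cite[problem MS1]{GJ79}}]\label{thm:btw}
Deciding whether an instance of $\Btw$ is satisfiable is $\NP$-hard under Karp
reductions.
\end{theorem}

\subsection{Basics about polynomials and ROABPs}

\begin{definition}[ROABP]
An ROABP in the order $(z_1,\dots,z_N)$ is a directed graph with layers
$0,\dots,N$, whose first and last layers are single vertices. Each edge goes from
some layer $i-1$ to layer $i$ and is labelled by a polynomial in $\F[z_i]$. The
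program computes the sum, over all paths from the first layer to the last, of the
product of the labels on the path. Its \emph{width} is the largest number of
vertices in a layer. We write $\ROwidth(f)$ for the least width of an ROABP that
computes $f$, over all orders.
\end{definition}

\begin{definition}[Nisan matrix]
For a set $S$ of variables, the matrix $M_S(f)$ has a row for each monomial $m$ in
the variables of $S$, and a column for each monomial $m'$ in the other variables.
Its $(m,m')$ entry is the coefficient of $mm'$ in $f$. The monomial $1$ indexes
both a row and a column.
\end{definition}

\begin{theorem}[Nisan~\cite{N91}]\label{thm:nisan}
For $f\neq0$, the least width of an ROABP for $f$ in a given order is the maximum
of $\rank M_S(f)$ over the prefixes $S$ of that order.
\end{theorem}

Reversing the order transposes these matrices, so it does not change the width.

\section{Worst case \textsf{NP}-hardness}

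We use the two languages of~\cite{BDGT24}.

\begin{definition}
For fixed $d$, an input to $\Dense{d}$ is an integer $w$ and the list of all
$\binom{N+d}{d}$ coefficients of an $N$-variate polynomial $f$ of degree $d$. An
input to $\Ckt$ is an integer $w$ and an algebraic circuit for $f$, with the number
of variables and the degree in unary. In both cases the input is in the language
if $\ROwidth(f)\le w$.
\end{definition}

\begin{theorem}\label{thm:dense}
Over every field and for every $d\ge3$, the language $\Dense{d}$ is $\NP$-hard
under Karp reductions.
\end{theorem}

\begin{lemma}[Reduction from $\Btw$]\label{lem:main}
Given an instance $(V,C)$ with $|V|=n$ and an integer $k\ge2$, one can list in time
$\mathrm{poly}(n,k)$ the monomials of a multilinear cubic form $f$, with all
coefficients in $\{0,1\}$, such that the following hold over every field.
\begin{enumerate}
\item If $(V,C)$ is satisfiable, then $\ROwidth(f)\le 2kn$.
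\item If $(V,C)$ is not satisfiable, then $\ROwidth(f)\ge\binom k2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $v\in V$ a block $X_v$ of $2k-1$ variables, and let $X$ be the union of
the blocks. For every $(a,b,c)\in C$, every product $p$ of two distinct variables
of $X_b$, and every product $q$ of a variable of $X_a$ with a variable of $X_c$,
create a new variable $y_{p,q}$. There are $O(n^3k^4)$ of these. Define
\[
  f\;:=\;\sum_{p,q}\,y_{p,q}\,(p+q).
\]
By Theorem~\ref{thm:nisan}, it is enough to bound the ranks of the matrices
$M_S(f)$.

\medskip\noindent\textbf{Part 1.}
List the blocks one after another, following a satisfying order of $V$. Then
insert each $y_{p,q}$ anywhere between the two variables of $p$. Since $X_b$ lies
between $X_a$ and $X_c$, the variable $y_{p,q}$ is also between the two variables
of $q$. Hence every monomial of $f$ reads $x\,y\,x'$ from left to right, with
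$x,x'\in X$. A prefix $S$ splits it in one of the four ways
\[
  1\mid xyx',\qquad x\mid yx',\qquad xy\mid x',\qquad xyx'\mid 1 .
\]
So every nonzero entry of $M_S(f)$ lies in the row $1$, in the column $1$, or in
the row or column indexed by a single variable of $X$. These are $|X|+2$ lines in
all, and therefore $\rank M_S(f)\le(2k-1)n+2\le2kn$.

\medskip\noindent\textbf{Part 2.}
Fix any order of the variables. Call the $k$-th variable of a block its
\emph{median}, and order $V$ by the positions of the medians. Some triple
$(a,b,c)$ is violated. Reversing the order if necessary, we may assume that the
median of $X_b$ comes before those of $X_a$ and $X_c$. Let $S$ be the prefix that
ends at the median of $X_b$. It contains $k$ variables of $X_b$, and it misses at
least $k$ variables of each of $X_a$ and $X_c$.

Let $r=\binom k2\le k^2$. For this triple we can thus choose distinct products
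$p_1,\dots,p_r$ with both variables in $S$, and distinct products $q_1,\dots,q_r$
with both variables outside $S$. Write $y_i=y_{p_i,q_i}$. For each $i$, select
\[
  \text{row $p_i$ and column $y_i$ if $y_i\notin S$},\qquad
  \text{row $y_i$ and column $q_i$ if $y_i\in S$}.
\]
The $i$-th row meets the $i$-th column in the entry $1$. For $i\ne j$, it meets
the $j$-th column in the coefficient of $p_iq_j$, $y_iy_j$, $p_iy_j$ or $y_iq_j$.
The first two are not cubic. The last two do not occur in $f$, because each
$y_\ell$ occurs only in $y_\ell p_\ell$ and $y_\ell q_\ell$. So $M_S(f)$ contains
an $r\times r$ identity matrix, and its rank is at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Lemma~\ref{lem:main} with $k=4n+2$ and put $w=2kn$. Then
$\binom k2=2kn+k/2>w$, so $\ROwidth(f)\le w$ if and only if $(V,C)$ is
satisfiable. To reach degree $d$, multiply $f$ by $d-3$ fresh variables. This only
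relabels the nonzero rows and columns of each Nisan matrix, so the width is
unchanged. The number of variables is polynomial in $n$ and $d$ is fixed, so the
coefficient list can be written in polynomial time. Theorem~\ref{thm:btw}
completes the proof.
\end{proof}

\begin{theorem}\label{thm:ckt}
Over every field, $\Ckt$ is $\NP$-hard under Karp reductions. Order finding is also
$\NP$-hard when $f$ is given as a black box.
\end{theorem}

\begin{proof}
Take the same $f$ and $w$. The sum that defines $f$ is a circuit of polynomial
size, and evaluating it answers any black-box query.
\end{proof}

\subsection{Algebraic MCSP}

In~\cite{BDGT24}, \emph{circuit minimization} and the \emph{minimum circuit size
problem} (MCSP) for ROABPs ask whether $f$ has an ROABP of width at most $w$. The
input is a circuit in the first problem and a coefficient list in the second.
Theorems~\ref{thm:ckt} and~\ref{thm:dense} thus give the following.

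\begin{corollary}
Over every field, circuit minimization for ROABPs is $\NP$-hard, and so is
algebraic MCSP for ROABPs in every fixed degree $d\ge3$.
\end{corollary}

\section{Approximate order finding}

The two bounds of Lemma~\ref{lem:main} are linear and quadratic in $k$, so a larger
$k$ moves them apart.

\begin{theorem}\label{thm:gap}
Fix a field and $0<\varepsilon\le1$. Given an integer $w$ and a multilinear cubic
form $f$ in the dense representation, it is $\NP$-hard to distinguish
$\ROwidth(f)\le w$ from $\ROwidth(f)>w^{2-\varepsilon}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $k=(4n)^{\lceil2/\varepsilon\rceil}$, which is
polynomial in $n$, and put $w=2kn$. Then $w^\varepsilon>k^\varepsilon\ge16n^2$, so
\[
  w^{2-\varepsilon}=\frac{4k^2n^2}{w^{\varepsilon}}<\frac{k^2}{4}\le\binom k2 .
  \qedhere
\]
\end{proof}

The search version is equally hard. Part~2 of the proof of Lemma~\ref{lem:main}
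shows that, in any order of width less than $\binom k2$, the medians satisfy every
triple. Hence, unless $\mathsf P=\NP$, no polynomial-time algorithm always finds an
order of width at most $\ROwidth(f)^{2-\varepsilon}$. Taking any integer
$k>4\alpha n+1$ instead rules out each constant factor $\alpha$.

\subsection*{Open questions}

\begin{itemize}
\item Does Theorem~\ref{thm:gap} hold with every constant in place of
$2-\varepsilon$, if the degree may depend on that constant? This bears on the
question in~\cite{BDGT24} about approximation within a polynomial factor.
\item Is there a polynomial gap for quadratic forms?
\end{itemize}

\appendix

\section{Proofs of the Two Classical Facts}

Neither argument is new. We include them to show how little the main proof rests
on. \emph{Set splitting} asks whether a set $U$ can be $2$-coloured so that no
member of a given family of subsets is monochromatic. It is $\NP$-hard when all the
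subsets have size two or three (\cite{L73}; \cite[problem SP4]{GJ79}).

\begin{proof}[Proof of Theorem~\ref{thm:btw}, after Opatrny]
Add to $U$ a new element $z$. For each subset $\{a,c\}$ of size two, take the triple
$(a,z,c)$. For each subset $\{a,b,c\}$ of size three, add a new element $u$ and take
the triples $(a,u,b)$ and $(u,z,c)$. Given a satisfying order, colour each element
by its side of $z$. Subsets of size two are then split. So are those of size three:
if $a$ and $b$ are on the same side, then $u$ is on that side too, and $c$ is on the
other. Conversely, given a valid colouring, put $z$ at $0$ and the elements of $U$
at distinct nonzero real numbers, with the sign given by the colour. In each subset
$\{a,b,c\}$, one of $a,b$ has the sign opposite to that of $c$. Put $u$ at an unused
point between $a$ and $b$, close enough to that element to share its sign. Every
triple is now satisfied.
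\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nisan}, after Nisan]
Let $S_i=\{z_1,\dots,z_i\}$. Grouping the paths of an ROABP by their vertex in layer
$i$ writes $M_{S_i}(f)$ as a sum of matrices of rank at most one, one for each
vertex. So layer $i$ has at least $\rank M_{S_i}(f)$ vertices. Conversely, read each
row of $M_{S_i}(f)$ as a polynomial in $z_{i+1},\dots,z_N$, and let $B_i$ be a basis
of the span of the rows, with $B_0=\{f\}$ and $B_N=\{1\}$. The coefficient of $z_i^e$
in row $m$ of $M_{S_{i-1}}(f)$ is row $mz_i^e$ of $M_{S_i}(f)$. Hence each element of
$B_{i-1}$ is a combination of $B_i$ with coefficients in $\F[z_i]$. Taking the sets
$B_i$ as layers and these coefficients as edge labels gives an ROABP for $f$ with
exactly $\rank M_{S_i}(f)$ vertices in layer $i$.
\end{proof}

\end{document}
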